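\documentclass[aps,prd,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}

\title{Constructing finite all-order operator bases for all masses and spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On-shell constructions of massive operator bases work one dimension at a time. We show that for any $N\ge4$ particles, at least one of them massive, the entire infinite basis can be organized into finitely many towers. Each tower is one amplitude times an unconstrained polynomial in some of $3N-10$ Mandelstam variables. We give these variables explicitly and find the best possible number of variables in the smallest tower. It is $2N-6$ if the maximal collinear angular momentum $J$ exceeds $N-4$, and $3N-10-n_\gamma$ otherwise, where $n_\gamma$ counts the massless legs with $|h|\ge1$. This decides exactly when amplitudes have a finite expansion in form factors free of kinematic singularities and constraints. The number of full towers is the number of spin states times a product of two Catalan numbers. For massive legs of total spin at most $N-4$, Young tableaux with at most $4N-16$ momenta generate the basis to all orders. Examples are given and identical particles are discussed.
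\end{abstract}

\maketitle

\section{Introduction}

An effective field theory (EFT) describes heavy new physics through local operators, taken modulo the equations of motion (EOM) and integration by parts (IBP). Independent operators correspond to independent polynomial on-shell amplitudes~\cite{SW,MSX}. For massless particles, Henning and Melia obtained a basis of such amplitudes from semi-standard Young tableaux (SSYTs)~\cite{HM}.

Dong, Ma and Shu extended this to all masses and spins~\cite{DMS}. They contract a polarization structure with a little-group neutral structure, and read both from tableaux. Later work lowered the operator dimension of the basis elements~\cite{DMSZ}, gave a graphical algorithm~\cite{DeA}, related the massive and massless bases of the standard model EFT~\cite{Ni}, and developed symbolic reduction to normal form~\cite{Xiao}. These constructions proceed order by order, and the list of basis elements never ends.

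One would prefer a finite list of amplitudes, each multiplied by an arbitrary polynomial in Mandelstam variables, with no redundancy. For four massive particles such a list goes back to Williams and Hepp~\cite{Williams,Hepp}, and photons were included by Bardeen and Tung~\cite{BT}. Its modern versions are the stripped contact terms of Ref.~\cite{Durieux} and the primary operators of Ref.~\cite{Chang}, which concern three and four points. At general multiplicity, Henning, Lu, Melia and Murayama tied the existence of such a list to the Cohen--Macaulay property and applied this to scalars~\cite{HLMM}. With spin, relations among the covariants cannot always be avoided~\cite{Hepp}; Ref.~\cite{Dhont} studies the same phenomenon for rotational covariants. We know of no earlier criterion for general masses, spins and multiplicity.

In this paper we solve this problem for every process with $N\ge4$ legs and at least one massive leg. We construct a basis made of finitely many towers, and we prove that its smallest tower is as large as possible. In the low-spin range we also show that a finite part of the tableau basis of Ref.~\cite{DMS} generates the basis to all orders. The proofs use Luna's slice theorem~\cite{Luna}, the work of Stanley and Van den Bergh on modules of covariants~\cite{Stanley,VdB}, and a decomposition due to Rees~\cite{Rees}. These tools are not ours. What is new is the exact answer for on-shell amplitudes, with its explicit variables and its dimension bound.

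Sec.~\ref{sec:spinor} defines the space of local amplitudes. Sec.~\ref{sec:basis} constructs the finite basis and states the two theorems. Sec.~\ref{sec:example} gives examples, Sec.~\ref{sec:identical} treats identical particles, and Sec.~\ref{sec:conclusion} concludes. The appendices contain the longer proofs.

\section{Spinors and local amplitudes}
\label{sec:spinor}

We use complex four-dimensional kinematics with Lorentz group $L=SL(2)_l\times SL(2)_r$. Legs $i=1,\dots,m$ have masses $m_i\neq0$ and spins $s_i$. Legs $j=m+1,\dots,N$ are massless with helicities $h_j$, and $n=N-m$. Throughout, $N\ge4$, $m\ge1$, and the number of fermions is even. The legs are distinguishable until Sec.~\ref{sec:identical}.

A local amplitude is a Lorentz invariant polynomial in the spinors of Ref.~\cite{AHH} with the correct little-group transformation, modulo EOM and momentum conservation. As in Ref.~\cite{DMS}, we eliminate the left-handed massive spinors by $|i^I\rangle=p_i|i^I]/m_i$. The matrix $|i^I]$ has fixed determinant. By the Peter--Weyl theorem, an amplitude is therefore uniquely the contraction of $\prod_i|i]^{2s_i}$ with a function of the massive momenta and massless spinors that takes values in
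\begin{equation}
V=\bigotimes_{i=1}^m\Sym^{2s_i}\C^2_r .
\end{equation}

We solve momentum conservation for $p_1$. Let $W$ be the vector space with coordinates $p_2,\dots,p_m$ and $|j\rangle,|j]$. The group $G=L\times T$ acts on it, where $T=(\C^*)^n$ is the massless little group. Define $\hat M(V,h)$ to be the space of $L$-invariants in $\C[W]\otimes V$ whose degree in $|j]$ exceeds their degree in $|j\rangle$ by $2h_j$. It is a finitely generated module over $\hat R=\C[W]^G$. With $f_i=p_i^2$, the space of local amplitudes is
\begin{equation}
M=\hat M(V,h)\big/(f_1-m_1^2,\dots,f_m-m_m^2).
\end{equation}
It is a module over the corresponding quotient $R$ of $\hat R$.

The $f_i-m_i^2$ form a regular sequence on $\C[W]$. Indeed, those with $i\ge2$ define a product of irreducible quadrics in separate variables, and $f_1$ is not constant on it. Being invariant, they are also regular on the direct summand $\hat M$. This complete intersection is singular only where all massive momenta are parallel and all massless spinors vanish, so it is reduced. Hence an element of $M$ is zero exactly when it vanishes on shell.

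We assign dimension $1$ to a momentum and $1/2$ to a massless spinor. The resulting grading of $\hat M$ is the dimension $d$ of the neutral structure in Ref.~\cite{DMS}.

\section{Constructing the finite amplitude basis}
\label{sec:basis}

We first choose the Mandelstam variables. We then build the towers, and finally identify their generators with tableaux.

\subsection{Mandelstam variables}

For $N\ge6$ the Mandelstam variables obey Gram relations, so only $3N-10$ of them can be used freely. Fix distinct numbers $z_1,\dots,z_N$ and consider the vector polynomial familiar from the scattering equations~\cite{CHY},
\begin{equation}
P(z)=\sum_{a=1}^Np_a\prod_{b\ne a}(z-z_b).
\end{equation}
It has degree at most $N-2$ by momentum conservation. Define
\begin{align}
P\cdot P&=\Theta_1(z)\prod_a(z-z_a)+\rho(z),\quad\deg\rho<N,\\
\Theta_2(z)&=(N-2)\,P\cdot P''-(N-3)\,P'\cdot P'.
\end{align}
The remainder $\rho$ is determined by the $p_a^2$, and $\deg\Theta_1\le N-4$. The two highest powers cancel in $\Theta_2$, so $\deg\Theta_2\le2N-8$. Let $\theta_1,\dots,\theta_D$ be the coefficients of $\Theta_1$ and $\Theta_2$. They are linear in the $p_a\cdot p_b$, and
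\begin{equation}
D=(N-3)+(2N-7)=3N-10 .
\end{equation}

\begin{lemma}\label{lem:theta}
The $f_i$ and $\theta_a$ are algebraically independent, and $\hat R$ is a finite module over $\hat A=\C[f,\theta]$. Hence $M$ is finitely generated over $A=\C[\theta]$.
\end{lemma}

\noindent\emph{Proof.} Suppose that all $f_i$ and $\theta_a$ vanish. Then $P\cdot P=0$, so the $2\times2$ matrix $P$ factorizes as $|\alpha(z)\rangle[\beta(z)|$ with polynomial spinors. Differentiating $P\cdot P=0$ twice gives $P\cdot P''=-P'\cdot P'$. Thus
\begin{equation}
0=\Theta_2\propto P'\cdot P'\propto\langle\alpha\alpha'\rangle[\beta\beta'] .
\end{equation}
One of the two Wronskians vanishes, so $\alpha$ or $\beta$ has a constant direction. Since $p_a\propto P(z_a)$, all $p_a\cdot p_b$ vanish.

The ring $\hat R$ is generated by the $p_a\cdot p_b$ and the contractions $\epsilon(p_a,p_b,p_c,p_d)$, whose squares are Gram determinants. So $(f,\theta)$ vanishes only at the origin of ${\rm Spec}\,\hat R$, and finiteness follows from the grading. Generic $G$-orbits are closed with finite stabilizer (App.~\ref{app:depth}). Therefore $\dim\hat R=4(N-1)-6-n=m+D$, which gives independence. \hfill$\square$

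\subsection{Towers and their optimal size}

A \emph{tower basis} consists of algebraically independent $\varphi_1,\dots,\varphi_D\in R$, finitely many amplitudes $B_k$, and integers $D_k\le D$, such that every local amplitude has a unique expansion
\begin{equation}\label{eq:tower}
\mathcal M=\sum_kg_k(\varphi_1,\dots,\varphi_{D_k})\,B_k
\end{equation}
with polynomial $g_k$. We call $D_k$ the size of the tower, and call the tower \emph{full} if $D_k=D$. The products of each $B_k$ with monomials in its variables then form a complete and independent operator basis to all orders.

Let $S=\sum_is_i$, and let $n_\gamma$ be the number of massless legs with $|h_j|\ge1$. Define
\begin{equation}\label{eq:J}
J=S+\max_{\varepsilon_j=\pm1}\Big|\sum_j\varepsilon_jh_j\Big|,
\end{equation}
where for $m=1$ the signs may not all be equal. This integer is the largest angular momentum about the axis of a collinear configuration. It equals $S+\sum_j|h_j|$, with one exception: if $m=1$ and all $h_j$ are nonzero and of the same sign, it is smaller by $2\min_j|h_j|$. Finally, with the Catalan numbers $c_k=\binom{2k}{k}/(k+1)$, put
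\begin{equation}
r_N=c_{N-4}\,c_{N-3}=1,\,2,\,10,\,70,\,588,\dots
\end{equation}

\begin{theorem}\label{thm:main}
For arbitrary nonzero masses $m_i$ and arbitrary spins and helicities, let
\begin{equation}\label{eq:Dstar}
D_*=\begin{cases}2N-6,&J\ge N-3,\\ 3N-10-n_\gamma,&J\le N-4.\end{cases}
\end{equation}
(a) There is a tower basis whose variables are linear combinations of the $\theta_a$ and whose towers all have size at least $D_*$. Exactly $r_N\prod_i(2s_i+1)$ of its towers are full.

\noindent(b) Every tower basis, in any variables, contains a tower of size at most $D_*$.

\noindent In particular, a basis of full towers exists if and only if $N=4$, or $J\le N-4$ and $n_\gamma=0$.
\end{theorem}

For a finitely generated module $Q$, let $\depth Q$ be the minimum of its local depths at maximal ideals. It does not change under restriction to a subring over which the ring is finite. (See Ref.~\cite{BH} for the standard facts on depth.) The main step is the following.

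\begin{proposition}\label{prop:depth}
$\depth M=D_*$.
\end{proposition}

The proof is in App.~\ref{app:depth}. The two lines of Eq.~(\ref{eq:Dstar}) have a simple physical origin. Near a collinear configuration there are $N-3$ independent transverse momenta. An amplitude component with angular momentum $q$ is of order at least $|q|$ in them, and the relations among such monomials lower the depth once $|q|\ge N-3$. Near a soft massless leg, the two components of its spinor play the same role, and the depth drops by one once $2|h_j|\ge2$.

The next lemma is an ungraded form of the decomposition of Rees~\cite{Rees}.

\begin{lemma}\label{lem:rees}
Let $Q$ be finitely generated over $\C[\theta_1,\dots,\theta_D]$, with $\depth Q\ge e$ and $e\le D$. After a linear change of variables, $Q=\bigoplus_k\C[\theta_1,\dots,\theta_{D_k}]B_k$ with finitely many towers, all of size $D_k\ge e$. The number of full towers is the rank of $Q$.
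\end{lemma}

\noindent\emph{Proof.} We use induction on $D-e$. If $D=e$, then $Q$ is projective by the Auslander--Buchsbaum formula, and free by the Quillen--Suslin theorem~\cite{QS}.

If $D>e$, choose a free submodule $F$ of maximal rank. Its generators give the full towers. The quotient $Q/F$ is killed by a nonzero polynomial, which is monic in $\theta_D$ after a linear change. So $Q/F$ is finitely generated over $\C[\theta_1,\dots,\theta_{D-1}]$. The depth lemma gives $\depth Q/F\ge\min(e,D-1)=e$. Apply the induction hypothesis to $Q/F$ and lift its generators to $Q$. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main}.} Part (a) follows from Lemmas~\ref{lem:theta} and \ref{lem:rees} and Proposition~\ref{prop:depth}. The rank of $M$ is computed in App.~\ref{app:tableaux}.

For (b), let $e=\min_kD_k$. Then $M$ is free over $\C[\varphi_1,\dots,\varphi_e]$. At any maximal ideal $y$ in its support, the elements $\varphi_a-\varphi_a(y)$ with $a\le e$ form a regular sequence on $M_y$. Hence $e\le\depth M=D_*$.

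The last statement is the condition $D_*=D$. Here we use that $J\le N-4$ implies $n_\gamma\le N-4$, as shown in App.~\ref{app:depth}. \hfill$\square$

\medskip
Given a presentation of $M$, each step of Lemma~\ref{lem:rees} can be carried out with Gr\"obner bases and the algorithm of Ref.~\cite{LS}. Proposition~\ref{prop:depth} also shows that the projective dimension of $M$ over $A$, which counts the layers of relations among generators, is exactly $N-4$ if $J\ge N-3$ and $n_\gamma$ otherwise.

\subsection{Primary tableaux}

At low spin the generators can be found by linear algebra in a bounded range of dimensions. Let $M_0=\hat M/(f_1,\dots,f_m)$ be the massless limit. The massless limits of the amplitudes of Ref.~\cite{DMS} form a basis of $M_0$.

\begin{theorem}\label{thm:tab}
Let $N\ge5$, $n_\gamma=0$ and $S+\sum_j|h_j|\le N-4$, and suppose that there are at most three massless scalars.

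\noindent(a) Any homogeneous amplitudes whose massless limits form a basis of $M_0/(\theta)M_0$ generate a basis of full towers in the variables $\theta$, for all masses at once. The expansion coefficients of any element of $\hat M$ are polynomial in the $m_i^2$.

\noindent(b) These amplitudes have dimension $d\le4N-16$.

\noindent(c) If all legs are massive, each spin-$\ell$ component of $V$ contributes $(2\ell+1)r_N$ of them. Their dimensions lie between $2\ell$ and $4N-16-2\ell$, and are distributed symmetrically about $2N-8$.
\end{theorem}

The proof is in App.~\ref{app:tableaux}. In practice one runs through the tableaux of Ref.~\cite{DMS} with $d\le4N-16$. A tableau is kept if its massless limit is independent of those already kept and of the multiples of the $\theta_a$. No tableau of higher dimension is needed.

\section{Some examples}
\label{sec:example}

We encode a spin-$\ell$ component of $V$ as a polynomial of degree $2\ell$ in an auxiliary right-handed spinor $\xi$. The indices $a,b$ run over $N-1$ independent momenta. Let
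\begin{equation}
F_{ab}=[\xi|p_ap_b|\xi]=-F_{ba}.
\end{equation}
For an SSYT $\tau$ with two rows of length $\ell$, let $F_\tau$ be the product of the $F_{ab}$ over its columns.

Every covariant quadratic in $\xi$ is a combination of the $F_{ab}$ with Mandelstam coefficients. To see this, note that the Clifford algebra reduces longer chains to the $F_{ab}$ times invariants. Since $F_{ab}$ is the contraction of a self-dual two-form with $p_a$ and $p_b$, the product $\epsilon(p,p,p,p)F_{ab}$ contains two $\epsilon$ tensors and reduces as well.

\subsection{Massive amplitudes}

For $\ell=N-4$ the two bounds in Theorem~\ref{thm:tab}(c) coincide. At every multiplicity, the generators of this sector are therefore exactly the $F_\tau$ of shape $(N-4,N-4)$.

At five points the $\theta_a$ span all five Mandelstam variables, and the generators are
\begin{equation}
\ell=0:\ 1,\ \epsilon(p_1,p_2,p_3,p_4);\qquad\ell=1:\ F_{ab}.
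\end{equation}
Two massive fermions and three massive scalars thus have $2+6=8$ unconstrained form factors. Replacing one scalar by a massive vector gives $J=2$. There are then $24$ full towers, and towers of size $4$ cannot be avoided.

At six points the $f_i$ and $\theta_a$ span $14$ of the $15$ products $p_a\cdot p_b$. Let $u$ complete them to a basis. The generators are
\begin{align}
\ell=0:&\quad 1,u,u^2,u^3,u^4,\ \epsilon(p_a,p_b,p_c,p_d),\nonumber\\
\ell=1:&\quad F_{ab},\ uF_{ab},\ u^2F_{ab},\\
\ell=2:&\quad F_\tau,\quad\tau\text{ of shape }(2,2).\nonumber
\end{align}
For $\ell=0$, the Gram determinant reduces modulo $(f,\theta)$ to a nonzero multiple of $u^5$, and the five $\epsilon$'s are the lowest parity-odd invariants. These ten elements are thus independent modulo $(f,\theta)$, and $r_6=10$. For $\ell=1$, the listed elements span by the bound $d\le6$, and there are $3r_6=30$ of them. For $\ell=2$ there are $50$ tableaux. This is the all-order basis for any six massive particles with $S\le2$.

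\subsection{Amplitudes with a photon}

At four points all towers are full, whatever the helicities. Each helicity configuration has $\prod_i(2s_i+1)$ of them.

Next take four massive scalars and a photon of helicity $+1$ as leg $5$. Here $J=n_\gamma=1$, so $D=5$ and $D_*=4$. Set $\xi=|5]$ and $x_a=p_5\cdot p_a$. The amplitudes are generated by $F_{23},F_{31},F_{12}$, and the Schouten identity gives
\begin{equation}
x_1F_{23}+x_2F_{31}+x_3F_{12}=0 .
\end{equation}
The module with this single relation is torsion free of rank $2=r_5$, so there is no other relation. With $y_a=p_1\cdot p_a$ and $A=\C[x_1,x_2,y_2,y_3,x_3]$,
\begin{equation}
M=A\,F_{23}\oplus A\,F_{31}\oplus\C[x_1,x_2,y_2,y_3]\,F_{12}.
\end{equation}
The sizes are $5,5,4$. By Theorem~\ref{thm:main}(b), no choice of variables or generators removes the short tower.

\section{Identical particles}
\label{sec:identical}

Let $\mathfrak S$ be the group of permutations of identical legs. Let $\mathcal F$ be the finite-dimensional space of invariant gauge and flavor tensors, twisted by the sign required by Fermi statistics. The physical amplitudes are
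\begin{equation}
M_{\rm phys}=(M\otimes\mathcal F)^{\mathfrak S}.
\end{equation}
By Noether normalization, $R$ is finite over a polynomial ring $A'\subset R^{\mathfrak S}$ in $D$ symmetric variables. Averaging over $\mathfrak S$ is $A'$-linear, so $M_{\rm phys}$ is a direct summand of $M\otimes\mathcal F$. Its depth is therefore at least $D_*$.

Lemma~\ref{lem:rees} now gives a finite tower basis with the correct statistics and with all sizes at least $D_*$. In particular, all towers can be taken full if $N=4$, or if $J\le N-4$ and $n_\gamma=0$. We do not claim optimality here, because symmetrization might remove an obstruction.

\section{Conclusion}
\label{sec:conclusion}

The infinite operator basis of any process with a massive leg consists of finitely many towers. The optimal size of the smallest tower is given by Eq.~(\ref{eq:Dstar}) and does not depend on the values of the nonzero masses. Collinear configurations and soft massless legs with $|h|\ge1$ account for all obstructions to unconstrained form factors. For $N\ge5$ massive legs, such form factors exist exactly when the total spin is at most $N-4$, and their generators are tableaux with at most $4N-16$ momenta.

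Two limitations remain. Outside the range of Theorem~\ref{thm:tab}, the generators come from an algorithm and not from a closed formula. Also, like Ref.~\cite{DMS}, we allow division by nonzero masses. Our generators therefore need not have the lowest operator dimension in the sense of Ref.~\cite{DMSZ}.

\appendix

\section{Depth of the amplitude module}
\label{app:depth}

In this appendix $V$ may be any finite-dimensional representation of $L$. Then $S$ denotes its largest angular momentum about an axis, and $J$ is defined by Eq.~(\ref{eq:J}). We write $V_h$ for $V$ times the character of $T$ that imposes the helicities, so that $\hat M=(\C[W]\otimes V_h)^G$.

An on-shell point $y$ of ${\rm Spec}\,\hat R$ corresponds to a closed orbit $Gx\subset W$. Define the defect
\begin{equation}
\delta_y=m+D-\depth\hat M_y .
\end{equation}
The mass-shell conditions are a regular sequence, so $\depth M_y=D-\delta_y$. We must show that $\max_y\delta_y$ equals $N-4$ if $J\ge N-3$, and $n_\gamma$ otherwise.

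\subsection{Three tools}

(T1) \emph{Luna's slice theorem}~\cite{Luna}. Let $H$ be the stabilizer of $x$, and let $E=W/\mathfrak gx$. Near $y$, the module $\hat M$ is \'etale-locally isomorphic to $(\C[E]\otimes V_h)^H$ near the origin. So both have the same defect. Generic orbits in $E$ are closed with finite stabilizer, because this holds in $W$.

(T2) \emph{Local cohomology.} Let $\mathcal N\subset E$ be the null cone, where all invariants of positive degree vanish. Taking invariants of the \v Cech complex shows that the local cohomology of $(\C[E]\otimes V_h)^H$ at the origin is $(H^\bullet_{\mathcal N}(\C[E])\otimes V_h)^H$. It vanishes below degree ${\rm codim}\,\mathcal N$. Since the quotient has dimension $\dim E-\dim H$,
\begin{equation}\label{eq:null}
\delta_y\le\dim\mathcal N-\dim H .
\end{equation}

We need one exact case~\cite{Stanley}. Let $\C^*$ act on $k\ge2$ variables $v_a$ of charge $+1$ and $k$ variables $w_a$ of charge $-1$. The null cone is the union of $\{v=0\}$ and $\{w=0\}$. By the Mayer--Vietoris sequence, $H^k_{\mathcal N}=H^k_{(v)}\oplus H^k_{(w)}$. The first summand has the basis $v^{-\alpha}w^\beta$ with all $\alpha_a\ge1$ and $\beta_a\ge0$, and the second is similar. So $H^k_{\mathcal N}$ contains every charge $q$ with $|q|\ge k$. The module of charge $q$ then has depth $k$ and dimension $2k-1$:
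\begin{equation}\label{eq:torus}
\delta=k-1\qquad\text{for }|q|\ge k .
\end{equation}
Additional neutral variables do not change the defect.

(T3) \emph{Van den Bergh's theorem} (Theorem 1.3 of Ref.~\cite{VdB}, in the form of Theorem 4.4.3 of Ref.~\cite{SVdB}). Let a connected reductive group act linearly on $E$, with a closed orbit of finite stabilizer. Let $\beta$ run over the weights of $\C[E]_1$, and let $2\varrho$ be the sum of the positive roots. Then the covariants of highest weight $\chi$ form a Cohen--Macaulay module, which means defect zero, if $\chi+2\varrho=\sum_\beta a_\beta\beta$ with $-1<a_\beta\le0$.

In all our applications the weights sum to zero. It is then sufficient that
\begin{equation}\label{eq:vdb}
|\langle\chi+2\varrho,\mu\rangle|<\tfrac12\sum_\beta|\langle\beta,\mu\rangle|
\end{equation}
for every nonzero real cocharacter $\mu$. This condition is unchanged if $\chi$ or $E$ is replaced by its dual.

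\subsection{Stabilizers and slices}

An $L$-orbit of vectors is closed exactly when their span is nondegenerate. Hence $Gx$ is closed exactly when the momenta have a nondegenerate span and every massless leg is either \emph{hard}, with $p_j\ne0$, or \emph{soft}, with $|j\rangle=|j]=0$. Massive legs count as hard. Let $Z$ be the set of soft legs, $T^Z$ their little group, and $N'=N-|Z|$.

The little-group element of a hard massless leg in $H$ is fixed by the Lorentz element. The subgroup $\Gamma=\mathbb Z_2$ generated by $-1$ in all factors of $G$ acts trivially on $W$ and on $V_h$. There are three cases, according to the dimension of the span.

\emph{Span $\ge3$.} Here $N'\ge4$ and $H=\Gamma\times T^Z$. Apart from neutral directions, $E$ consists of the spinors of the soft legs.

\emph{Span $2$.} Here $H=\C^*\times T^Z$, where $\C^*$ is the group of rotations that fix the plane. Each hard leg other than leg $1$ gives one pair of directions in $W$ with angular momentum $\pm1$. The orbit takes up two such pairs, so $N'-3$ pairs remain in $E$. Each hard massless leg lies along one of the two null directions of the plane, labeled $\varepsilon_j=\pm1$. The angular momenta in $V_h$ are
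\begin{equation}\label{eq:q}
q=q_V+\sum_{j\notin Z}\varepsilon_jh_j,\qquad|q_V|\le S,
\end{equation}
and $q_V=\pm S$ both occur. If $m=1$, both signs $\varepsilon_j$ must be present, since $p_1$ is not null.

\emph{Span $1$.} All massless legs are soft, $N'=m\ge2$, and $H=SL(2)\times T^Z$. The $m-1$ vectors in $W$ give $m-1$ triplets, and the orbit takes up one. So $E$ contains $N'-2$ triplets, the soft spinors, and neutral directions.

The first case occurs, with no soft legs, for any $N\ge4$ and any masses. Choose $p_3,\dots,p_N$ generically on shell, and call their sum $Q$. Then $Q^2\neq0$, and $Q$ and $p_3$ span a nondegenerate plane. Put $p_1=aQ+k$ and $p_2=-(1+a)Q-k$, with $k$ orthogonal to this plane. The two mass-shell conditions fix $a$ and $k^2$, and $k^2\ne0$ for generic $Q^2$. In particular, generic orbits in $W$ are closed with stabilizer $\Gamma$.

\subsection{Upper bounds}

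\emph{Step 1: $\delta_y\le N-4$ always.} For span $\ge3$ we have $\dim\mathcal N=2|Z|$, so Eq.~(\ref{eq:null}) gives $\delta_y\le|Z|\le N-4$.

In the other cases put $\nu=0$ for span $2$ and $\nu=1$ for span $1$. The nonzero weights of $E$ form $N'-3+\nu+2|Z|$ opposite pairs. By the Hilbert--Mumford criterion, $\mathcal N$ is swept out by finitely many Borel-stable subspaces, each containing at most one weight of every pair. Sweeping adds at most $\nu$ dimensions. With $\dim H=1+2\nu+|Z|$, Eq.~(\ref{eq:null}) gives
\begin{equation}
\delta_y\le(N'-3+2\nu+2|Z|)-(1+2\nu+|Z|)=N-4 .
\end{equation}

\emph{Step 2: $\delta_y=0$ if $J\le N-4$ and $n_\gamma=0$.} We check Eq.~(\ref{eq:vdb}) for each irreducible $H$-component of $V_h$. Let $\mu$ give weights $\pm a$ to a Lorentz spinor, and weight $t_j$ to the little group of the soft leg $j$. This leg contributes $2\max(|t_j|,|a|)$ to the right side, and at most $2|h_j||t_j|\le|t_j|$ to the left side. The inequality therefore holds for $a=0$, which settles span $\ge3$.

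For $a\ne0$, the net contribution of a soft leg to the right side is at least $2(1-|h_j|)|a|$. Let $q$ be the angular momentum or the spin of the component. After division by $2|a|$, it is enough that
\begin{equation}
|q|+\nu<N'-3+\nu+\sum_{j\in Z}(1-|h_j|),
\end{equation}
that is, $|q|+\sum_{j\in Z}|h_j|<N-3$. For span $2$, the left side of this last inequality is at most $J$, by Eq.~(\ref{eq:q}) and a suitable choice of the signs on $Z$. For span $1$ it is at most $S+\sum_j|h_j|$, which equals $J$ because $m\ge2$. So (T3) applies.

\emph{Step 3: $\delta_y\le n_\gamma$ if $J\le N-4$.} First consider the exceptional case after Eq.~(\ref{eq:J}). If $\min_j|h_j|\ge1$, then $J\ge n-2=N-3$, which is excluded. So $\min_j|h_j|=1/2$ and $J=S+\sum_j|h_j|-1$. Since $J$ is an integer, this gives $n_\gamma\le J$. The same inequality is clear in the other cases. Hence $n_\gamma\le N-4$.

We now use induction on $n_\gamma$, starting from Step 2. Let $\mathcal H_h$ be the space of polynomials of helicity $h$ in the spinors of one leg. For $h\ge1$ there is an exact sequence
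\begin{multline}\label{eq:seq}
0\to\Sym^{2h-2}\C^2_r\otimes\mathcal H_0\to\Sym^{2h-1}\C^2_r\otimes\mathcal H_{1/2}\\
\to\mathcal H_h\to0 .
\end{multline}
The first map multiplies by $[\xi j]$, and the second sets $\xi=|j]$. At each fixed degree in $|j\rangle$, this is the Clebsch--Gordan sequence. Both maps are Lorentz covariant and commute with multiplication by $p_j$. For $h\le-1$ we exchange the chiralities.

Tensor Eq.~(\ref{eq:seq}) with the other legs and with $V$, and take invariants. This gives an exact sequence of $\hat R$-modules
\begin{equation}
0\to\hat M''\to\hat M'\to\hat M\to0,
\end{equation}
where $\hat M'$ and $\hat M''$ have one fewer leg with $|h|\ge1$. The sum $S+\sum_j|h_j|$ is unchanged in $\hat M'$ and is lowered by one in $\hat M''$. If $\hat M$ is exceptional, so is $\hat M'$. Thus $J$ does not increase in either module. The depth lemma gives $\delta_y\le\max(\delta'_y,\delta''_y+1)\le n_\gamma$.

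\subsection{Lower bounds}

Suppose that $J\le N-4$. Make the $n_\gamma$ legs with $|h_j|\ge1$ soft. At least four legs remain, and we can give them span $\ge3$ with all of them hard. By (T1), the module at this point is a free module over the neutral directions, tensored with $\bigotimes_{j\in Z}\mathcal H_{h_j}$. Each $\mathcal H_{h_j}$ has defect one, by Eq.~(\ref{eq:torus}) with $k=2$. Defects add under tensor products, so $\delta_y=n_\gamma$.

Suppose that $J\ge N-3$. We may assume $N\ge5$, since defects are never negative. We need an on-shell point of span $2$, with no soft legs, whose signs $\varepsilon_j$ attain the maximum in Eq.~(\ref{eq:J}).

In light-cone components, write $p_i=(x_i,m_i^2/x_i)$. Write $p_j=(a_j,0)$ or $(0,a_j)$ according to $\varepsilon_j$, with $a_j\neq0$. Put $X=\sum_ix_i$ and $Y=\sum_im_i^2/x_i$.
\begin{itemize}
\item If both signs occur, choose $XY\ne0$ and solve momentum conservation for the $a_j$.
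\item If $n\ge1$ and only one sign occurs, then $m\ge2$, and we may take all $p_j=(a_j,0)$. Choose $Y=0$. For $n\ge2$, any value of $-X$ is a sum of $n$ nonzero numbers. For $n=1$ we need $X\ne0$. Since $m\ge3$, this is achieved by sending $x_1\to\infty$ within $Y=0$ while the other $x_i$ stay finite.
\item If $n=0$, choose $p_3,\dots,p_N$ spanning the plane, with sum $Q$ and $Q^2\ne0$. The condition $(Q+p_1)^2=m_2^2$ is a quadratic equation for $x_1$ with nonzero roots. Put $p_2=-Q-p_1$.
\end{itemize}

At this point $H=\C^*$, and $E$ has $k=N-3$ charged pairs. By Eq.~(\ref{eq:q}), the local module has a direct summand of charge $|q|=J\ge k$. Eq.~(\ref{eq:torus}) gives $\delta_y\ge N-4$. Together with Steps 1 and 3, this proves Proposition~\ref{prop:depth}. \hfill$\square$

\section{Primary tableaux and the number of towers}
\label{app:tableaux}

\subsection{Freeness}

Assume the hypotheses of Theorem~\ref{thm:tab}. Let there be $n_0\le3$ massless scalars and $n_f$ massless fermions. We apply (T3) to $G$ acting on all of $W$, for a component of $V$ of spin $\ell\le S$.

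Let $\mu$ give weights $\pm a$ and $\pm b$ to the left- and right-handed spinors, and $t_j$ to the little groups. Put $c=\max(|a|,|b|)$. The left side of Eq.~(\ref{eq:vdb}) is at most
\begin{equation}
2|a|+(2\ell+2)|b|+\sum_j2|h_j||t_j|,
\end{equation}
and the right side equals
\begin{equation}
2(m-1)c+\sum_j\big[\max(|t_j|,|a|)+\max(|t_j|,|b|)\big].
\end{equation}
The inequality is clear for $c=0$. For $c>0$, the net contribution to the right side is at least $|a|+|b|$ for a massless scalar and at least $c$ for a massless fermion. So it is enough that
\begin{equation}
2|a|+(2\ell+2)|b|<(2m-2+n_f)c+n_0(|a|+|b|).
\end{equation}
By piecewise linearity we only need to check $(|a|,|b|)=(1,1)$, $(0,1)$ and $(1,0)$. These give
\begin{equation}
\begin{gathered}
2\ell+n_f<2N-6,\qquad 2\ell<N+m-4,\\
4<N+m .
\end{gathered}
\end{equation}
All three hold, because $N\ge5$ and $2\ell\le2N-8-n_f=N+m-8+n_0$.

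Thus $\hat M$ is a graded Cohen--Macaulay module, and so it is free over $\hat A$. By Nakayama's lemma, any homogeneous lift of a basis of $\hat M/(f,\theta)\hat M=M_0/(\theta)M_0$ is an $\hat A$-basis. Setting $f_i=m_i^2$ proves Theorem~\ref{thm:tab}(a).

\subsection{The dimension bound}

Let $W^\circ\subset W$ be the set where the Gram matrix has rank at least three and no massless momentum vanishes. There $G/\Gamma$ acts freely with closed orbits.

The complement has codimension at least two. The condition $p_j=0$ has codimension two. If the Gram rank is at most two, the $N-1$ independent momenta are all orthogonal to some null direction. Null directions form a two-parameter family, so this locus has codimension at least $N-3\ge2$.

Modules of covariants are therefore the sections of the associated vector bundles on $W^\circ/G$, and duals can be computed there. The group $G$ preserves the volume forms of $W$ and of $\mathfrak g$. So the canonical module of $\hat R$ is free, with a generator whose dimension is that of the volume form of $W$, namely $w=4(m-1)+2n$ (see also Ref.~\cite{Knop} and Sec.~4.1 of Ref.~\cite{SVdB}). The canonical module of $\hat A$ has a generator of dimension $2(m+D)$, and $2(m+D)-w=4N-16$.

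Duality for the finite extension $\hat A\subset\hat R$, together with $V^*\cong V$, now gives
\begin{equation}
{\rm Hom}_{\hat A}\big(\hat M(V,h),\hat A\big)\cong\hat M(V,-h),
\end{equation}
with a shift of the grading. Under it, a basis element of dimension $d$ in $\hat M(V,h)$ corresponds to one of dimension
\begin{equation}
d'=4N-16-d
\end{equation}
in $\hat M(V,-h)$. Since $d'\ge0$, Theorem~\ref{thm:tab}(b) follows.

If all legs are massive, each spin-$\ell$ sector is dual to itself. A covariant of spin $\ell$ needs at least $2\ell$ momenta, since each momentum carries one right-handed index. This gives the range and the symmetry in Theorem~\ref{thm:tab}(c).

\subsection{The rank}

We return to arbitrary spins and $N\ge4$. The generic stabilizer $\Gamma$ acts trivially, so $\hat M$ has rank $\dim V$ over the domain $\hat R$. Let $r$ be the rank of $\hat R$ over $\hat A$. Then $\hat M$ has rank $r\dim V$ over $\hat A$.

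Since the $f_i-m_i^2$ are regular on $\hat M$, a finite free $\hat A$-resolution of $\hat M$ restricts to a free $A$-resolution of $M$. So $M$ also has rank $r\dim V$.

The number $r$ depends only on $N$. Indeed, for $N$ massive legs $\hat R$ is free over $\hat A$ by the Hochster--Roberts theorem~\cite{BH}. Making leg $j$ massless just sets the variable $p_j^2$ of $\hat A$ to zero.

For $N=4$ massive legs, $\hat R=\hat A$ and $r=1$. For $N\ge5$ massive legs, take a single component of spin $\ell=N-4$. By the dimension bound, all $(2\ell+1)r$ basis elements have dimension $2\ell$, so they span the covariants of that dimension.

These covariants are the $SL(2)_l$ invariants of degree $2\ell$ in the $N-1$ spinors $p_a|\xi]$. They have the standard monomial basis $F_\tau$, with $\tau$ an SSYT of shape $(\ell,\ell)$ and entries up to $\ell+3$. The hook-content formula gives
\begin{equation}
\begin{split}
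(2\ell+1)\,r&=\frac1{\ell+1}\binom{2\ell+2}{\ell}\binom{2\ell+1}{\ell}\\
&=(2\ell+1)\,c_\ell\,c_{\ell+1}.
\end{split}
\end{equation}
Hence $r=r_N$. For $N\ge5$ this agrees with twice the classical degree of the variety of symmetric $(N-1)\times(N-1)$ matrices of rank at most four~\cite{HT}. This completes the proofs of Theorems~\ref{thm:main} and \ref{thm:tab}. \hfill$\square$

\end{document}
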